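\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\sect}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak}
\newcommand{\num}[1]{\par\medskip(#1)\ }
\newcommand{\stat}[2]{\par\medskip\noindent\textsc{#1}.---\textit{#2}\par}
\newcommand{\pf}{\par\medskip\noindent\textit{Proof}.---}
\newcommand{\rf}[1]{\par\smallskip\noindent[#1]\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\textsc{Rational curves of degree 6 and 7 on the cubic threefold}}
\centerline{\textsc{and the Abel--Jacobi map}}
\vspace{0.8cm}

\sect{1. Introduction}

\num{1.1} We work over $\mathbb{C}$. Let $X\subset\PP^4$ be a smooth cubic
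hypersurface, $H$ its hyperplane class and $J(X)$ its intermediate Jacobian,
an abelian variety of dimension 5. Let $\HH_d(X)$ be the variety of smooth
rational curves of degree $d$ on $X$. For $d\ge2$ the Kontsevich space
$\overline{M}_{0,0}(X,d)$ has exactly two irreducible components, both of
dimension $2d$: the closure of $\HH_d(X)$ and the locus of covers of lines
([C-S], see also [L-T] \S7). After the choice of a base point, the class of a
curve modulo rational equivalence defines the Abel--Jacobi map
$$u_d:\HH_d(X)\longrightarrow J(X).$$
Harris, Roth and Starr ask whether $u_d$ is the maximal rationally connected
fibration of $\HH_d(X)$. Since $J(X)$ contains no rational curve, this means
that the general fibre of $u_d$ over its image is rationally connected. They
prove it for $d\le5$, for curves of any genus ([H-R-S] thm.~1.1; see also
[M-T] and [I-M]). Castravet proves the analogue in all degrees for the
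intersection of two quadrics in $\PP^5$ ([Ca]). On the cubic, Voisin treats
elliptic sextics: if $X$ is general, the nondegenerate ones form an
irreducible variety $\HH_{6,1}(X)$ of dimension 12, whose Abel--Jacobi map is
dominant with rationally connected general fibre ([V] thm.~2.1 and its
proof). We know of no published answer for rational curves of degree
$d\ge6$.

\num{1.2} The Kuznetsov component $\Ku(X)$ is the category of objects
$F\in D^b(X)$ such that $H^*(F)=H^*(F(-1))=0$. Its numerical Grothendieck group
has rank 2, and it carries a Bridgeland stability condition $\sigma$,
recalled in (1.6). Let $M_\sigma(v)$ be the moduli space of
$\sigma$-semistable objects of class $v$. Li, Lin, Pertusi and Zhao prove the
following ([L-L-P-Z] thm.~1.4). \textit{If $v$ is primitive, $M_\sigma(v)$ is
a smooth irreducible projective variety of dimension $1-\chi(v,v)$. If this
dimension is greater than 5, the morphism $M_\sigma(v)\to J(X)$ given by the
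second Chern class is surjective with connected fibres, and its general fibre
is a smooth Fano variety.} They also suggest applying this result to Hilbert
schemes of curves, by projecting twisted ideal sheaves to $\Ku(X)$.

\num{1.3} We answer the question of Harris, Roth and Starr in the next two
degrees. We prove:

\stat{Theorem 1.4}{Let $X\subset\PP^4$ be a smooth cubic hypersurface.\\
{\rm(a)} The variety $\HH_7(X)$ is birational to $M_\sigma(v)$, where $v$ is
the class of a reflexive sheaf of rank 2 with $c_1=H$ and $H\cdot c_2=5$. The
map $u_7$ is dominant, and its general fibre is birational to a smooth Fano
variety of dimension 9.\\
{\rm(b)} If $X$ is general, $u_6$ is dominant with rationally connected
general fibre.\\
In both cases the Abel--Jacobi map is the maximal rationally connected
fibration.}

\medskip\noindent
The result thus holds on a general cubic for all $d\le7$. We prove nothing
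for $d\ge8$. In (b) the cubic is assumed general because the proof uses
Voisin's theorem.

\num{1.5} \textit{Tilt stability}.---For $F\in D^b(X)$ write $\ch_0(F)=r$,
$\ch_1(F)=cH$ and $H\cdot\ch_2(F)=3s$. For real numbers $a>0$ and $b$, let
$\Coh^b$ be the tilt of $\Coh(X)$ at the slope $c/r=b$. Put
$$Z_{a,b}(F)=-\Bigl(s-bc+\frac{b^2-a^2}{2}\,r\Bigr)+i\,(c-br),\qquad
\nu_{a,b}=-\frac{\mathrm{Re}\,Z_{a,b}}{\mathrm{Im}\,Z_{a,b}},$$
with $\nu_{a,b}=+\infty$ when the denominator vanishes. We use three standard
facts ([B-M-S] lemma~2.7 and cor.~3.10, [B+] thm.~4.12).

(i) A $\mu$-stable sheaf of slope $>b$ is $\nu_{a,b}$-stable for $a\gg0$. An
object of $\Coh^b$ of positive rank which is $\nu_{a,b}$-semistable for all
$a\gg0$ is a $\mu$-semistable torsion-free sheaf.

(ii) Let $F$ be a $\mu$-stable sheaf which fails to be
$\nu_{a,b}$-semistable somewhere in the region $b<\mu(F)$. This region then
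contains a semicircle centred on the $b$-axis, the largest wall, outside which
$F$ is semistable. There is a sequence $0\to A\to F\to B\to0$ which, at every
point of this wall, is an exact sequence in $\Coh^b$ of nonzero semistable
objects of the same finite slope.

(iii) An object of $\Coh^b$ with $r>0$, $c^2=2rs$ and $b<c/r$ which is
$\nu_{a,b}$-semistable for one $a>0$ is so for all $a>0$.

\num{1.6} \textit{The stability condition $\sigma$}.---Suppose
$-\frac12\le b<0$ and $0<a<-b$. Let $\mathcal{T}$ (resp. $\mathcal{F}$)
consist of the objects of $\Coh^b$ whose Harder--Narasimhan factors all have
$\nu_{a,b}>0$ (resp. $\le0$). The heart
$\mathcal{A}=\langle\mathcal{F}[1],\mathcal{T}\rangle\cap\Ku(X)$ and the
central charge $-iZ_{a,b}$ define a stability condition $\sigma$ on $\Ku(X)$
([B-L-M-S] thm.~6.8, [P-Y] \S3). The central charge is injective on the
numerical Grothendieck group. Up to the action of
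$\widetilde{\mathrm{GL}}{}_2^+(\mathbb{R})$, which preserves the semistable
objects, $\sigma$ does not depend on $(a,b)$ ([P-Y] \S3).

\num{1.7} We show that a general rational septic has a distinguished 6-secant
plane, so that it is a section of a pencil of cubic surfaces (3.2). On each
surface, the point of the section defines a bundle of rank 2, the bundle of
syzygies of the linear forms vanishing at that point. These bundles fit
together (2.4) and descend to a reflexive sheaf on $X$ which belongs to
$\Ku(X)$. Its three singular points span the plane, and this allows us to
recover the curve from the sheaf (4.1). The sheaf is $\sigma$-stable (4.2),
and a dimension count gives (a).

\num{1.8} For (b) we use residuation on a scroll, as [H-R-S] do in lower
degrees. Quartic scrolls link rational sextics to elliptic sextics equipped
with a pencil of degree 2 (5.2). The choice of the pencil is handled with the
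rank 2 bundle attached to an elliptic sextic by the Serre construction (5.3),
which is also the bundle used in [V].

\num{1.9} A variety is called rationally connected if it is irreducible and
has a rationally connected smooth projective model. The pull-back of $H$ by a
morphism to $X$ is again denoted by $H$.

\sect{2. Rank 2 bundles on a pencil of cubic surfaces}

\num{2.1} Let $\Pi\subset\PP^4$ be a plane such that $E=\Pi\cap X$ is a
smooth cubic curve. Let $\pi:Y\to X$ be the blow-up of $E$. The hyperplanes
containing $\Pi$ define a morphism $\rho:Y\to\PP^1$ whose fibres $S_t$ are
cubic surfaces. Let $\Phi$ be the class of a fibre. Then $Y$ is a divisor of
class $H+\Phi$ in $X\times\PP^1$. The exceptional divisor is
$\Delta=E\times\PP^1$, and we write $p:\Delta\to E$ for the projection and
$\lambda_x=p^{-1}(x)$. We have
$$\Delta\sim H-\Phi,\qquad K_Y=-H-\Phi.$$
The bundle $\VV=\rho_*\OO_Y(H)$ has rank 4 and degree 1. It is the quotient of
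$H^0(\OO_X(1))\otimes\OO_{\PP^1}$ by the subbundle $\OO(-1)$ given by the
equation of the pencil. For $k=0,1,2$ we have $R\rho_*\OO_Y(kH)=S^k\VV$.

A \textit{septic section} is a section $C\subset Y$ of $\rho$ with
$H\cdot C=7$. The only sections contained in $\Delta$ are the $\lambda_x$, so
$\zeta=C\cap\Delta$ is a finite scheme of length 6. The kernel of the
surjection $\VV\to\rho_*\OO_C(H)=\OO(7)$ is
$$W=\rho_*I_C(H),$$
a bundle of rank 3 and degree $-6$ on $\PP^1$.

\num{2.2} Put $U=H^0(\Pi,\OO(1))$ and $A_k=H^0(\PP^1,\OO(k))$, and let
$\OO_\Delta(1,k)$ be the restriction of $\OO_Y(H+k\Phi)$. Its space of sections
is $U\otimes A_k$. We call a subscheme $\zeta\subset\Delta$ of length 6
\textit{independent} if $H^0(I_\zeta(1,1))=0$. It then imposes six conditions
on $U\otimes A_1$, hence also on $U\otimes A_2$, so that
$h^0(I_\zeta(1,2))=3$. Evaluation gives a morphism of bundles of rank 3
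$$q_\zeta:H^0(I_\zeta(1,2))\otimes\OO_E\longrightarrow A_2\otimes\OO_E(1).$$
If $\det q_\zeta\ne0$ we define a divisor of degree 3 on $E$ by
$$D_\zeta=\mathrm{div}(\det q_\zeta)-p_*\zeta.$$
We call $\zeta$ \textit{admissible} if it is independent, if
$\det q_\zeta\neq0$, and if $D_\zeta$ is the sum of three non-collinear points
of $\Pi$.

\stat{Lemma 2.3}{Let $C$ be a septic section such that $\zeta$ is
independent. Then $W\simeq\OO(-2)^{\oplus3}$, and restriction to $\Delta$
identifies $H^0(W(2))$ with $H^0(I_\zeta(1,2))$. Moreover the map
$\pi_{|C}:C\to X$ determines $\Pi$.}

\pf We have $H^0(W(k))=H^0(I_C(H+k\Phi))$. The kernel of the restriction from
this space to $H^0(I_\zeta(1,k))$ is $H^0(I_C((k+1)\Phi))$, which is zero since
$C$ dominates $\PP^1$. Thus $H^0(W(1))=0$, and all the summands of $W$ have
degree at most $-2$. As $\deg W=-6$, they have degree $-2$. The restriction for
$k=2$ is then an injection between spaces of dimension 3.

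Let $M$ be the kernel of $H^0(\OO_X(1))\otimes\OO_C\to\OO_C(H)$. It depends
only on $\pi_{|C}$, and it is an extension of $W$ by $\OO(-1)$. Therefore
$H^0(M\otimes\OO_{\PP^1}(1))$ has dimension 1 and is spanned by the equation of
the pencil. The two coefficients of this equation define $\Pi$.\qed

\stat{Lemma 2.4}{Under the same hypothesis there is an exact sequence
$$0\longrightarrow\GG\longrightarrow\OO_Y(H+\Phi)^{\oplus3}\longrightarrow
I_C(2H+3\Phi)\longrightarrow0,\eqno(*)$$
where $\GG$ is a bundle of rank 2 and determinant $\OO_Y(H)$. We have
$H^*(\GG)=H^*(\GG(-H))=0$. The curve $C$ is the support of the cokernel of
$\rho^*\rho_*\GG\to\GG$.}

\pf The ideal of a point of $\PP^3$ is generated by linear forms, so
$\rho^*W\to I_C(H)$ is surjective. Its kernel $K$ is locally free, because
$I_C$ has homological dimension 1. We put $\GG=K(H+3\Phi)$. Lemma 2.3 gives
$(*)$ and the determinant.

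Since $R\rho_*I_C(H)=W$, we have $R\rho_*K=0$, whence $H^*(\GG(-H))=0$. Next,
$R\rho_*I_C(2H)$ is the kernel of the surjection $S^2\VV\to\OO(14)$. This
kernel is the image of $W\otimes\VV\to S^2\VV$, and the kernel of the latter
map is $\Lambda^2W$. Hence $R\rho_*K(H)=\Lambda^2W$ and
$$R\rho_*\GG=(\Lambda^2W)(3)\simeq\OO(-1)^{\oplus3},$$
which has no cohomology.

Up to a twist, $\rho^*\rho_*\GG\to\GG$ is the Koszul map
$\rho^*\Lambda^2W(-H)\to K$. It is surjective away from $C$, where the Koszul
complex is exact. At a point of $C$ its composite with $K\to\rho^*W$ vanishes.
At such a point $K\to\rho^*W$ has rank 1, since the fibre of $I_C$ has
dimension 2. So the Koszul map is not surjective there.\qed

\stat{Lemma 2.5}{Under the same hypothesis, the restriction of $\GG$ to each
$\lambda_x$ is $\OO\oplus\OO$ or $\OO(1)\oplus\OO(-1)$. If
$\det q_\zeta\ne0$, the divisor $D_\zeta$ is effective, and its support is the
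set of points $x$ at which the second case occurs.}

\pf The left arrow of $(*)$ is injective on fibres away from $C$, and
$\lambda_x\ne C$. So $\GG_{|\lambda_x}$ is a subsheaf of $\OO(1)^{\oplus3}$ of
degree 0. This proves the first assertion.

Twist $(*)$ by $-H-\Phi$ and restrict it to $\Delta$, which does not contain
$C$. We obtain an exact sequence
$$0\longrightarrow\GG'\longrightarrow H^0(I_\zeta(1,2))\otimes\OO_\Delta
\longrightarrow I_\zeta(1,2)\longrightarrow0,
\qquad\GG'=\GG(-H-\Phi)_{|\Delta}.$$
It shows that $R^1p_*I_\zeta(1,2)=0$, and that $R^1p_*\GG'$ is the cokernel of
the map $H^0(I_\zeta(1,2))\otimes\OO_E\to p_*I_\zeta(1,2)$. By the vanishing,
$p_*I_\zeta(1,2)$ is the kernel of a surjection
$A_2\otimes\OO_E(1)\to p_*\OO_\zeta(1,2)$. We get an exact sequence
$$0\longrightarrow R^1p_*\GG'\longrightarrow\mathrm{coker}\,q_\zeta
\longrightarrow p_*\OO_\zeta(1,2)\longrightarrow0.$$
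If $\det q_\zeta\ne0$, these are torsion sheaves on $E$, and $D_\zeta$ is the
divisor of the first one. The fibre of $R^1p_*\GG'$ at $x$ is
$H^1(\GG_{|\lambda_x}(-1))$, which is nonzero exactly in the second case.\qed

\sect{3. Rational septics as sections}

\num{3.1} Only finitely many points of $X$ lie on infinitely many lines of $X$
([C-G] lemma~8.1). We call $\Pi$ \textit{general} if $E$ is smooth and avoids
these points.

In a flat family of subschemes of length 6, independence and the condition
$\det q_\zeta\ne0$ are open. Where they hold, $\mathrm{div}(\det q_\zeta)$ and
$p_*\zeta$ vary algebraically. For septic sections $D_\zeta$ is effective
(2.5). It follows that admissibility is an open condition on pairs $(\Pi,C)$.
It also follows that a septic section is admissible if it is close enough to a
curve which meets $\Delta$ in an admissible scheme. Here and below we call $C$
admissible when $C\cap\Delta$ is.

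\stat{Proposition 3.2}{For every general plane $\Pi$ there is an admissible
septic section. The pairs $(\Pi,C)$ with $C$ admissible contain an irreducible
family of dimension 14 which is birational to $\HH_7(X)$ by
$(\Pi,C)\mapsto\pi(C)$.}

\pf We smooth the union of a line and three conics.

\medskip\noindent\textit{Construction of the conics.}---The lines of $X$ which
meet $\Pi$ form a family of dimension 1, so they sweep out a proper closed
subset $Z\subset X$. Choose a line $\ell_0\not\subset Z$ of $X$ with trivial
normal bundle. It is disjoint from $\Pi$, and is therefore a section of
$\rho$. For $t$ general the surface $S_t$ is smooth, and the point
$y_t=\ell_0\cap S_t$ is not in $Z$. Every line of $S_t$ meets $\Pi$, so $y_t$
lies on none of the 27 lines.

Let $\ell$ be one of these lines. The plane $\langle\ell,y_t\rangle$ cuts
$S_t$ along $\ell$ and a conic $Q(\ell)$ through $y_t$. This conic is smooth,
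since $y_t$ lies on no line of $S_t$. The same plane cuts $\Pi$ along a line,
with equation $n(\ell)\in U$. Put $z(\ell)=\ell\cap\Pi$. On $E$ we have
$$\mathrm{div}\,n(\ell)=Q(\ell)\cdot E+z(\ell).\eqno(1)$$

The 27 forms $n(\ell)$ span $U$. Otherwise they would vanish at a common point
$y\in\Pi$. The line $\langle y,y_t\rangle$ would then lie in all the planes
$\langle\ell,y_t\rangle$, and would meet all 27 lines. But it is not contained
in $S_t$, so it meets $S_t$ in at most three points, and each point lies on at
most three lines. This is a contradiction.

Choose three lines $\ell_1,\ell_2,\ell_3$ of $S_t$ for which the forms
$n(\ell_j)$ are independent. Now move each $\ell_j$ separately to a nearby
fibre $S_{t_j}$. The forms remain independent. The point $z(\ell_j)$ moves on
$E$, because only finitely many lines pass through each point of $E$. We may
therefore assume that the $t_j$ are distinct, that the forms $n_j=n(\ell_j)$
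are independent, and that the points $z_j=z(\ell_j)$ are not collinear. Put
$Q_j=Q(\ell_j)$ and
$$C_0=\ell_0\cup Q_1\cup Q_2\cup Q_3\subset Y.$$

\noindent\textit{The scheme $\zeta_0=C_0\cap\Delta$ is admissible.}---It is the
union of the schemes $(Q_j\cap E)\times\{t_j\}$, each of length 2. An element
$m\in U\otimes A_k$ vanishes on $\zeta_0$ if and only if $m(t_j)$ is a multiple
of $n_j$ for each $j$. For $k=1$, the three values $m(t_j)$ satisfy a linear
relation with nonzero coefficients. Since the $n_j$ are independent, $m=0$.
Thus $\zeta_0$ is independent.

Let $w_j\in A_2$ be a nonzero form vanishing at the two points $t_i$ with
$i\ne j$. The $w_j$ are a basis of $A_2$, and the $n_j\otimes w_j$ are a basis
of $H^0(I_{\zeta_0}(1,2))$. In these bases $q_{\zeta_0}$ is diagonal, with
determinant $n_1n_2n_3$. By (1) we obtain $D_{\zeta_0}=z_1+z_2+z_3$.

\medskip\noindent\textit{Smoothing.}---The curve $C_0$ is a nodal tree of smooth
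rational curves, each with trivial normal bundle in $Y$. It therefore deforms
to a smooth rational curve $C\subset Y$ ([K] II.7.6). We have $\Phi\cdot C=1$
and $H\cdot C=7$, so $C$ is a septic section. It is admissible by (3.1).

The Hilbert scheme of $Y$ has dimension at least $-K_Y\cdot C=8$ at $C$, and
$\Pi$ depends on 6 parameters. The admissible pairs thus contain an irreducible
family of dimension at least 14. By Lemma 2.3 this family maps injectively to
$\overline{M}_{0,0}(X,7)$. Each $\pi_{|C}$ is birational onto its image, so is
not a cover of a line. By (1.1) the family has dimension 14, and it maps
birationally to the closure of $\HH_7(X)$.\qed

\sect{4. Reflexive sheaves of rank 2 and the Abel--Jacobi map in degree 7}

\stat{Proposition 4.1}{Let $C$ be an admissible septic section and let
$G=\pi_*\GG$. Then $G$ is a $\mu$-stable reflexive sheaf of rank 2 which belongs
to $\Ku(X)$. In the Chow ring of $X$ we have
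$$c_1(G)=H,\qquad c_2(G)=4H^2-[\pi(C)].$$
The isomorphism class of $G$ determines $(\Pi,C)$.}

\pf The fibres of $\pi$ have dimension at most 1, so $R^1\pi_*$ commutes with
restriction to fibres. By Lemma 2.5 we have $R^1\pi_*\GG=0$, that is,
$G=R\pi_*\GG$. Lemma 2.4 then gives $H^*(G)=H^*(G(-1))=0$.

We have $\omega_{Y/X}=\OO_Y(H-\Phi)$ and $\GG^\vee=\GG(-H)$. Duality for $\pi$
gives
$$R\mathcal{H}om(G,\OO_X)=R\pi_*(\GG^\vee\otimes\omega_{Y/X})
=R\pi_*\GG(-\Phi).$$
Hence $\mathcal{E}xt^i(G,\OO_X)=0$ for $i\ge2$. By Lemma 2.5, the support of
$\mathcal{E}xt^1(G,\OO_X)$ consists of the three points of $D_\zeta$. So $G$
fails to be locally free at exactly these points, and it has depth 2 there. It
is therefore reflexive ([H] prop.~1.3).

Since $Y$ has class $H+\Phi$ in $X\times\PP^1$, the class of
$R\pi_*\OO_Y(jH+k\Phi)$ in $K_0(X)$ is $(k+1)[\OO_X(j)]-k[\OO_X(j-1)]$. From
$(*)$ we get
$$[G]=9[\OO_X(1)]-3[\OO_X]-4[\OO_X(2)]+[\pi_*\OO_C(2H+3\Phi)].$$
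The last sheaf has $c_1=0$ and $c_2=-[\pi(C)]$. As
$(1+H)^9(1+2H)^{-4}=1+H+4H^2+\cdots$, the formulas for the Chern classes follow.
A subsheaf of $G$ of rank 1 and slope at least $\frac12$ would have bidual
$\OO_X(k)$ with $k\ge1$, and would give a nonzero section of $G(-1)$. Hence $G$
is $\mu$-stable.

The singular points of $G$ span $\Pi$, so $G$ determines $\Pi$ and $Y$. Let
$Y^\circ$ be the complement in $Y$ of the three curves $\lambda_x$ with
$x\in D_\zeta$. On $Y^\circ$, the natural map $\pi^*G\to\GG$ is a generically
bijective morphism between bundles with the same determinant $\OO(H)$. Its
determinant is a regular function on $Y^\circ$. This function is constant,
since $Y\setminus Y^\circ$ has codimension 2. The map is thus an isomorphism on
$Y^\circ$, and $\GG=(\pi^*G)^{\vee\vee}$. Finally $\GG$ determines $C$ by
Lemma 2.4.\qed

\stat{Proposition 4.2}{The sheaf $G$ is $\sigma$-stable.}

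\pf With the notation of (1.5), the invariants of $G$ are
$(r,c,s)=(2,1,-\frac76)$. We use the usual analysis of walls, as in [B+].

\medskip\noindent\textit{The sheaf $G$ is $\nu_{a,b}$-semistable for all $(a,b)$
close enough to $(0,0)$.}---Suppose not. By (1.5)(ii), $G$ has a largest wall.
Its right endpoint $b_0$ satisfies $b_0\ge0$, and its left endpoint satisfies
$b<0$: indeed every wall for $G$ in the region $b<\frac12$ has its top on the
hyperbola $\nu_{a,b}(G)=0$, where $b<0$. Let $0\to A\to G\to B\to0$ be the
corresponding sequence. Along the wall we have
$$0<c(A)-b\,r(A)<1-2b.\eqno(2)$$
If $b_0>0$, the wall meets the line $b=0$, and (2) contradicts the integrality
of $c(A)$. So $b_0=0$. Letting $b$ tend to 0 in (2) gives $c(A)\in\{0,1\}$.

Let $N$ be the one of $A$ and $B$ with $c(N)=0$. Along the wall $b<0$ and
$-b\,r(N)>0$, so $r(N)>0$. The equality $\nu_{a,b}(N)=\nu_{a,b}(G)$ reads
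$$\Bigl(s(N)+\frac{b^2-a^2}{2}\,r(N)\Bigr)(1-2b)
=-b\,r(N)\Bigl(-\frac76-b+b^2-a^2\Bigr).$$
In the limit $(a,b)\to(0,0)$ it gives $s(N)=0$. By (1.5)(iii) and (i), $N$ is
a $\mu$-semistable torsion-free sheaf with $c_1=0$ and $H\cdot\ch_2=0$.

The case $N=B$ is impossible, since $G$ is $\mu$-stable of positive slope and
$G\to B$ is nonzero. Suppose $N=A$. The bidual $A^{\vee\vee}$ is
$\mu$-semistable with $c_1=0$ and $H\cdot\ch_2\ge0$, so $H\cdot\ch_2=0$ by the
Bogomolov inequality. Such a reflexive sheaf is an iterated extension of stable
bundles with vanishing Chern classes ([S] thm.~2), and these bundles are flat.
As $X$ is simply connected and $H^1(\OO_X)=0$, the sheaf $A^{\vee\vee}$ is
trivial. The nonzero map $A\to G$ extends to $A^{\vee\vee}$ because $G$ is
reflexive. This contradicts $H^0(G)=0$.

\medskip\noindent\textit{Conclusion.}---Take $(a,b)$ as in (1.6) and close to
$(0,0)$. Then $G$ is $\nu_{a,b}$-semistable of negative slope. So
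$G\in\mathcal{F}$ and $G[1]\in\mathcal{A}$. The argument $\theta$ of
$Z_{a,b}(G[1])$ lies in $(\pi,\frac{3\pi}{2})$.

Let $P$ be a nonzero subobject of $G[1]$ in $\mathcal{A}$. There is a triangle
$P'[1]\to P\to P''$ with $P'\in\mathcal{F}$ and $P''\in\mathcal{T}$. The long
exact sequence of cohomology in $\Coh^b$ shows that $P'$ is a subobject of $G$.
Hence $Z_{a,b}(P'[1])$ is zero or has argument in $(\pi,\theta]$. Also
$Z_{a,b}(P'')$ is zero or has argument in $(\frac\pi2,\pi]$. Their sum
$Z_{a,b}(P)$ has argument in $(\frac\pi2,\theta]$, and so $G[1]$ is
$\sigma$-semistable. Its class is primitive, since $c_1(G)=H$. As the central
charge is injective, $G[1]$ is $\sigma$-stable.\qed

\stat{Theorem 4.3}{Let $X$ be a smooth cubic threefold and let $v$ be the class
of $G$. The construction $C\mapsto G$ defines a birational map
$\HH_7(X)\dashrightarrow M_\sigma(v)$. The map $u_7$ is dominant, and its
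general fibre is birational to a smooth Fano variety of dimension 9.}

\pf By Proposition 4.1 we have $H\cdot c_2(G)=5$ and
$H\cdot\ch_2(G)=-\frac72$. The Riemann--Roch formula gives
$$\chi(v,v)=4\chi(\OO_X)+H\cdot\bigl(4\ch_2(G)-c_1(G)^2\bigr)=4-14-3=-13.$$
By (1.2), the variety $M_\sigma(v)$ is irreducible of dimension 14.

The sheaves $G$ form a flat family over a dense open subset of the family of
Proposition 3.2. They are $\sigma$-stable (4.2) and pairwise non-isomorphic
(4.1). We thus get an injective morphism from a dense open subset of
$\HH_7(X)$ to $M_\sigma(v)$. Both varieties are irreducible of dimension 14, so
this morphism is birational. Since $c_2(G)=4H^2-[\pi(C)]$, it identifies $u_7$
with the map given by the second Chern class, up to a sign and a translation.
We conclude by (1.2).\qed

\sect{5. The Abel--Jacobi map in degree 6}

\medskip
Let $T=\PP^1\times\PP^1$, and let $\varphi$ be the class of a fibre of one of its
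projections. Let $h$ be the class with $h\cdot\varphi=1$ and $h^2=4$. It embeds
$T$ in $\PP^5$ as a quartic scroll, and $K_T=-2h+2\varphi$. Let $f:T\to\PP^4$ be
a general projection of this scroll, with image $\Sigma$. The map $f$ is an
immersion, and it is injective outside a finite set. We identify a curve of $T$
which avoids this set with its image.

A general $C\in|h+2\varphi|$ is a smooth rational curve of degree 6. It is
nondegenerate, since $H^0(T,h-C)=0$. The maps $f$ depend on 29 parameters, the
curves $C$ on 9, and $\mathrm{Aut}(T)$ has dimension 6. The pairs $(\Sigma,C)$
thus form an irreducible family of dimension 32.

\stat{Lemma 5.1}{A general rational sextic $C\subset\PP^4$ occurs in a
one-dimensional family of such pairs $(\Sigma,C)$. Its ideal sheaf is
3-regular. In particular $I_C(3)$ is generated by its sections and
$h^0(I_C(3))=16$.}

\pf Let $(\Sigma,C)$ be a pair, identify $C$ with $\PP^1$, and put
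$M=\Omega_{\PP^4}(1)_{|C}$. This bundle has rank 4, degree $-6$ and no
sections. So it is $\OO(-1)^{\oplus2}\oplus\OO(-2)^{\oplus2}$ or
$\OO(-1)^{\oplus3}\oplus\OO(-3)$.

The lines of $\Sigma$ form a subbundle $\OO(-2)^{\oplus2}$ of
$\mathbb{C}^5\otimes\OO_C$, which contains the tautological subbundle $\OO(-6)$.
The quotient $\OO(2)$ of these two subbundles is a subbundle of $M^\vee$. It
gives a surjection $M\to\OO(-2)$, which determines $\Sigma$. No such surjection
exists for the second splitting type. For the first type,
$\mathrm{Hom}(M,\OO(-2))$ has dimension 2. The fibres of $(\Sigma,C)\mapsto C$
thus have dimension at most 1. The rational sextics of $\PP^4$ form an
irreducible family of dimension 31, and the first assertion follows.

A smooth nondegenerate rational sextic of $\PP^4$ is 3-regular unless it has a
4-secant line ([G-L-P] thm.~3.1). Write it as the projection of the rational
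normal curve of $\PP^6$ from a line $L$. It has a 4-secant line only if $L$ lies
in the span of a subscheme of length 4 of the normal curve. Such lines $L$
depend on at most $4+4$ parameters, while the Grassmannian has dimension 10.\qed

\stat{Proposition 5.2}{Let $X$ be a general cubic threefold. Let $\mathcal{P}$
be the variety of pairs $(\Gamma,g)$, where $\Gamma\in\HH_{6,1}(X)$ and $g$ is a
pencil of degree 2 on $\Gamma$. There is a dominant rational map
$\mathcal{P}\dashrightarrow\HH_6(X)$, $(\Gamma,g)\mapsto C$, such that
$[C]+[\Gamma]=4H^2$ in the Chow ring of $X$.}

\pf Take a general pair $(\Sigma,C)$ and a general cubic $X$ containing $C$.
Since $I_C(3)$ is generated by its sections (5.1), $X$ is smooth by Bertini's
theorem. For the same reason, the curves of $T$ residual to $C$ in the cubics
containing $C$ form a linear system without base points. Thus
$$f^*X=C+\Gamma,\qquad\Gamma\in|2h-2\varphi|=|-K_T|,$$
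where $\Gamma$ is smooth and avoids the finite set on which $f$ is not
injective. So $\Gamma$ is an elliptic sextic on $X$. It is nondegenerate, since
$H^0(T,h-\Gamma)=0$. The ruling cuts out on it a pencil $g$ of degree 2. The
surface $\Sigma$ is rationally equivalent in $\PP^4$ to four planes, whence
$[C]+[\Gamma]=4H^2$.

The pairs $(C,X)$ obtained in this way form an irreducible family of dimension
$31+15=46$. For every smooth $X$, the variety $\HH_6(X)$ is irreducible of
dimension 12. This family therefore dominates the space $\PP^{34}$ of cubics,
and for general $X$ it contains a dense subset of $\HH_6(X)$. By Lemma 5.1, for
general $X$ there is then an irreducible family $\mathcal{Z}$ of pairs
$(\Sigma,C)$ as above, with $C\subset X$, which has dimension 13 and dominates
$\HH_6(X)$.

The map $\mathcal{Z}\to\mathcal{P}$, $(\Sigma,C)\mapsto(\Gamma,g)$, is
injective. Indeed $\Sigma$ is the union of the lines spanned by the divisors of
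$g$, and $C$ is residual to $\Gamma$ in $\Sigma\cap X$. The fibres of
$\mathcal{P}\to\HH_{6,1}(X)$ are the elliptic curves $\mathrm{Pic}^2(\Gamma)$.
So $\mathcal{P}$ is irreducible of dimension 13, by (1.1), and
$\mathcal{Z}\to\mathcal{P}$ is birational. Its inverse gives the required
map.\qed

\stat{Lemma 5.3}{Let $X$ be a general cubic threefold, and let $\mathcal{U}$ be
the universal curve over $\HH_{6,1}(X)$. The general fibre of the composite
$\mathcal{U}\to\HH_{6,1}(X)\to J(X)$ is rationally connected.}

\pf Let $\Gamma\in\HH_{6,1}(X)$. Since
$\omega_\Gamma\simeq(\omega_X(2))_{|\Gamma}$, the Serre construction gives a
bundle $F$ of rank 2 and an exact sequence
$$0\longrightarrow\OO_X\overset{s_0}{\longrightarrow}F\longrightarrow
I_\Gamma(2)\longrightarrow0.$$
We have $H^0(F(-1))=0$, so $F$ is stable and simple. Also $H^1(F(-2))=0$. The
sequence
$$0\longrightarrow F(-2)\longrightarrow F\otimes F^\vee\longrightarrow
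F\otimes I_\Gamma\longrightarrow0$$
then shows that the only sections of $F$ vanishing on $\Gamma$ are the multiples
of $s_0$.

We have $h^0(I_\Gamma(2))\ge15-12=3$. The base locus $B\subset X$ of these
quadrics has dimension 1. Indeed a fixed divisor would be a hyperplane section,
and the quadrics would be reducible, which is impossible because $\Gamma$ is
irreducible and nondegenerate. On $X\setminus B$ the bundle $F$ is generated by
its global sections.

Let $\Omega\subset\PP(H^0(F))$ be the open set of sections $s$ whose zero scheme
$\Gamma_s$ belongs to $\HH_{6,1}(X)$, and put
$$R=\{(s,x)\in\Omega\times X:\ x\in\Gamma_s\}.$$
The variety $R$ is irreducible. The curves $\Gamma_s$ are not all equal to
$\Gamma$, so they are not all contained in the curve $B$. Hence a dense open
subset of $R$ is open in a projective bundle over $X\setminus B$, and $R$ is
rationally connected. All the $\Gamma_s$ have class $c_2(F)$. The image of $R$
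in $\mathcal{U}$ thus lies in one fibre over $J(X)$, and it contains the whole
curve $\{\Gamma\}\times\Gamma$.

Let $j\in J(X)$ be general, and let $\mathcal{U}_j$ and $\HH_j$ be the fibres of
$\mathcal{U}$ and $\HH_{6,1}(X)$ over $j$. By Voisin's theorem (1.1), $\HH_j$ is
rationally connected. In particular $\mathcal{U}_j$ is irreducible. Its maximal
rationally connected fibration contracts every rationally connected subvariety
through a very general point. By the above, it contracts the general fibre of
$\mathcal{U}_j\to\HH_j$. Its base is therefore dominated by $\HH_j$, and is
rationally connected. By [G-H-S], $\mathcal{U}_j$ is rationally connected.\qed

\stat{Theorem 5.4}{Let $X$ be a general cubic threefold. Then $u_6$ is dominant
and its general fibre is rationally connected.}

\pf The map $\mathcal{U}\to\mathcal{P}$, $(\Gamma,x)\mapsto(\Gamma,|2x|)$, is
surjective. With Proposition 5.2 it gives a dominant rational map
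$\mathcal{U}\dashrightarrow\HH_6(X)$. This map commutes with the Abel--Jacobi
maps, up to a sign and a translation. So $u_6$ is dominant, and its general
fibre is dominated by the general fibre of $\mathcal{U}\to J(X)$. The latter is
rationally connected by Lemma 5.3.\qed

\medskip
Fano varieties are rationally connected ([K] V.2.13), and $J(X)$ is not
uniruled. Theorems 4.3 and 5.4 therefore prove Theorem 1.4.

\bigskip\bigskip
\centerline{\textbf{References}}
\medskip

\rf{B+} A. Bayer, S. Beentjes, S. Feyzbakhsh, G. Hein, D. Martinelli,
F. Rezaee, B. Schmidt, \textit{The desingularization of the theta divisor of a
cubic threefold as a moduli space}, arXiv:2011.12240.

\rf{B-L-M-S} A. Bayer, M. Lahoz, E. Macr\`{\i}, P. Stellari, \textit{Stability
conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023),
517--570.

\rf{B-M-S} A. Bayer, E. Macr\`{\i}, P. Stellari, \textit{The space of stability
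conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent.
Math. 206 (2016), 869--933.

\rf{Ca} A.-M. Castravet, \textit{Rational families of vector bundles on
curves}, Internat. J. Math. 15 (2004), 13--45.

\rf{C-G} C. H. Clemens, P. Griffiths, \textit{The intermediate Jacobian of the
cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\rf{C-S} I. Coskun, J. Starr, \textit{Rational curves on smooth cubic
hypersurfaces}, Int. Math. Res. Not. (2009), 4626--4641.

\rf{G-H-S} T. Graber, J. Harris, J. Starr, \textit{Families of rationally
connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\rf{G-L-P} L. Gruson, R. Lazarsfeld, C. Peskine, \textit{On a theorem of
Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983),
491--506.

\rf{H} R. Hartshorne, \textit{Stable reflexive sheaves}, Math. Ann. 254 (1980),
121--176.

\rf{H-R-S} J. Harris, M. Roth, J. Starr, \textit{Abel--Jacobi maps associated
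to smooth cubic threefolds}, arXiv:math/0202080.

\rf{I-M} A. Iliev, D. Markushevich, \textit{The Abel--Jacobi map for a cubic
threefold and periods of Fano threefolds of degree 14}, Doc. Math. 5 (2000),
23--47.

\rf{K} J. Koll\'ar, \textit{Rational curves on algebraic varieties}, Ergeb.
Math. Grenzgeb. 32, Springer (1996).

\rf{L-T} B. Lehmann, S. Tanimoto, \textit{Geometric Manin's conjecture and
rational curves}, Compos. Math. 155 (2019), 833--862.

\rf{L-L-P-Z} C. Li, Y. Lin, L. Pertusi, X. Zhao, \textit{Higher dimensional
moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\rf{M-T} D. Markushevich, A. S. Tikhomirov, \textit{The Abel--Jacobi map of a
moduli component of vector bundles on the cubic threefold}, J. Algebraic Geom.
10 (2001), 37--62.

\rf{P-Y} L. Pertusi, S. Yang, \textit{Some remarks on Fano threefolds of index
two and stability conditions}, arXiv:2004.02798.

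\rf{S} C. Simpson, \textit{Higgs bundles and local systems}, Publ. Math. IH\'ES
75 (1992), 5--95.

\rf{V} C. Voisin, \textit{Abel--Jacobi map, integral Hodge classes and
decomposition of the diagonal}, J. Algebraic Geom. 22 (2013), 141--174.

\end{document}
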